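\documentclass[11pt, a4paper]{amsart}

\usepackage{amsthm}
\usepackage{url}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Random Recolouring for Majority Colourings of Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Suppose that each vertex of a digraph has a list of at least $k$ colours.
Knox and \v{S}\'{a}mal, and independently Gir\~{a}o, Kittipassorn and Popielarz, proved that colours can be chosen from the lists so that each vertex $v$ shares its colour with at most $2d^+(v)/k$ of its out-neighbours.
Both proofs rest on the Perron--Frobenius Theorem.
We give a short proof that needs only linearity of expectation: as long as some vertex violates the condition, give it a random colour from its list.
\end{abstract}

\section{Introduction}

All digraphs in this note are finite and have no loops; two opposite edges are allowed.
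For a vertex $v$ of a digraph $G$, let $N^+(v)$ be its set of out-neighbours and let $d^+(v) = |N^+(v)|$.
A colouring of the vertex set $V(G)$ is called an \emph{$\eta$-majority colouring} if each vertex $v$ shares its colour with at most $\eta d^+(v)$ of its out-neighbours.
Answering a question of van der Zypen, Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{KOSZW} found a $1/2$-majority colouring of every digraph with four colours.

In the list version, each vertex $v$ is given a set $L(v) \subseteq \N$, and an \emph{$L$-colouring} picks the colour of each $v$ from $L(v)$.
A digraph is \emph{$\eta$-majority $k$-choosable} if an $\eta$-majority $L$-colouring exists whenever $|L(v)| \geq k$ for all $v$.
Anholcer, Bosek and Grytczuk~\cite{ABG} proved the following theorem for $k = 3$ and $k = 4$.
The general case is due to Knox and \v{S}\'{a}mal~\cite{KS} and, independently, to Gir\~{a}o, Kittipassorn and Popielarz~\cite{GKP}.

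\begin{thm} \label{thm:Main}
Every digraph is $2/k$-majority $k$-choosable, for each integer $k \geq 2$.
\end{thm}

Regular tournaments show that $2/k$ is optimal for even $k$; see~\cite{GKP, KS}.

The two proofs of Theorem~\ref{thm:Main} follow one plan, which~\cite{GKP} takes from a matrix partition lemma of Ball and Alon (see~\cite{Alon}).
They first reduce to an irreducible stochastic matrix, using strongly connected components in~\cite{KS} and a perturbation in~\cite{GKP}.
The Perron--Frobenius Theorem then supplies edge weights that balance at every vertex.
Finally, an exchange argument is applied to a colouring whose monochromatic edges have least total weight.
Our proof has none of these three steps.
We recolour offending vertices at random, and count the monochromatic edges leaving a single vertex: the one that is recoloured most often in expectation.
The proof also shows that this procedure finds the colouring in expected polynomial time.

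Random recolouring is a well-known idea, in the spirit of the algorithm of Moser and Tardos~\cite{MT}.
Bhartia et al.~\cite{Bhartia} used the same rule to colour undirected graphs properly, and analysed it through the expected change in the total number of monochromatic edges; see also Chakrabarty and de Supinski~\cite{CdS}.
Anastos, Cooley, Kang and Kwan~\cite{ACKK} used a related process to find $1/2$-majority colourings of random digraphs with three colours.
What appears to be new here is the analysis for an arbitrary digraph, in which the usual maximum principle is applied to the expected numbers of recolourings.

\section{Proof of Theorem~\ref{thm:Main}}

Let $G$ be a digraph with maximum out-degree $\Delta$.
By discarding colours, we may assume that every list has size exactly $k$.
Call a vertex $v$ \emph{bad} in a colouring if more than $2d^+(v)/k$ of its out-neighbours have its colour.

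Fix an order on $V(G)$ and any $L$-colouring $C_0$.
At step $t = 1, 2, \ldots$ we obtain $C_t$ from $C_{t-1}$ by \emph{recolouring} the first bad vertex: it receives a fresh, uniformly random colour from its list, possibly the one it already has.
If no vertex is bad, then we recolour nothing and set $C_t = C_{t-1}$.

\begin{lemma} \label{lem:Key}
Let $T$ be a positive integer, and for each vertex $u$ let $r_u$ be the expected number of times that $u$ is recoloured in the first $T$ steps.
Then $r_u \leq k\Delta$ for every $u$.
\end{lemma}

\begin{proof}
Choose $v$ with $r_v$ maximum, and write $d = d^+(v)$.
Let $X_t$ be the number of out-neighbours of $v$ that share its colour in $C_t$.
Condition on $C_{t-1}$, which determines the vertex recoloured at step $t$, if there is one.
\begin{itemize}
\item[(a)] Suppose that $v$ is recoloured.
Then $v$ was bad, so $X_{t-1} \geq (2d+1)/k$.
Each out-neighbour matches the new colour of $v$ with probability at most $1/k$, so the expectation of $X_t$ is at most $d/k$.
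Hence the expectation of $X_t - X_{t-1}$ is at most $-(d+1)/k$.
\item[(b)] Suppose that some $w \in N^+(v)$ is recoloured.
It receives the colour of $v$ with probability at most $1/k$, so the expectation of $X_t - X_{t-1}$ is at most $1/k$.
\end{itemize}
In all other cases $X_t = X_{t-1}$.
Taking expectations and summing over $t = 1, \ldots, T$ gives
\begin{equation} \label{eq:drift}
-d \;\leq\; \E(X_T - X_0) \;\leq\; -\frac{d+1}{k}\, r_v + \frac{1}{k} \sum_{w \in N^+(v)} r_w \;\leq\; -\frac{r_v}{k},
\end{equation}
where the first inequality holds because $0 \leq X_t \leq d$, and the last because each of the $d$ terms $r_w$ is at most $r_v$.
Thus $r_v \leq kd \leq k\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Take $T > k\Delta |V(G)|$.
If every $L$-colouring had a bad vertex, then every step would recolour a vertex, and so $\sum_u r_u = T$.
This contradicts Lemma~\ref{lem:Key}.
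An $L$-colouring with no bad vertex therefore exists, and it is a $2/k$-majority colouring.
\end{proof}

We end with two remarks, neither of which is needed above.
First, the bound in Lemma~\ref{lem:Key} does not depend on $T$, so the procedure reaches a $2/k$-majority $L$-colouring after at most $k\Delta|V(G)|$ recolourings in expectation.

Second, the same proof gives the weighted statement from which Theorem~\ref{thm:Main} is deduced in~\cite{GKP}.
Let each edge $vw$ have a weight $a_{vw} \geq 0$, with $\sum_w a_{vw} \leq 1$ for all $v$, and call $v$ bad if the monochromatic edges leaving it have total weight more than $2/k$.
There are finitely many $L$-colourings, so for some fixed $\varepsilon > 0$ this total is at least $(2+\varepsilon)/k$ whenever $v$ is bad.
If $X_t$ denotes this total, then the bounds in (a) and (b) become $-(1+\varepsilon)/k$ and $a_{vw}/k$, and (\ref{eq:drift}) becomes $-1 \leq -\varepsilon r_v/k$.
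Hence $r_v \leq k/\varepsilon$ for all $T$, and again some $L$-colouring has no bad vertex.

\end{document}
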